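\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\II}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{center}
{\large\bf CONLEY INDICES AND THRESHOLD DYNAMICS\\ OF STRONGLY MONOTONE SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent
{\bf Abstract.} Let $P$ be the ordered set of sinks of a dissipative, strongly monotone semiflow in an ordered Banach space. Suppose $P$ is finite and its basins are dense, as happens for smooth semiflows without neutral equilibria. Then the global attractor has a canonical Morse decomposition, with one Morse set $M(p,q)$ for each pair $p\le q$ in $P$. We prove that $P$ determines all the Conley indices of this decomposition. For $p<q$ the index of $M(p,q)$ is the double suspension of the order complex of the open interval $(p,q)$. For cooperative differential equations we determine exactly which ordered sets and which flows on the Morse sets can occur. In particular, $P$ forces $M(p,q)$ to be nonempty if and only if this complex is not contractible. Sharp Morse inequalities follow, and a homological version holds for maps.

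\smallskip\noindent{\bf AMS subject classification:} 37C65, 37B30, 06A07\par}

\section{Introduction}

We work in a Banach space $E$, ordered by a closed, pointed, convex cone $E^+$ with nonempty interior. The principal results are Theorem \ref{index}, which computes the Conley indices of a strongly monotone semiflow from the order among its sinks, and Theorem \ref{class}, which classifies the possible Morse sets of cooperative systems.

\paragraph{Notation and terminology.}
The relations $x\le y$, $x<y$, $x\ll y$ mean that $y-x$ lies in $E^+$, $E^+\setminus\{0\}$, $\Int E^+$ respectively. An inequality involving a set is to hold for all its points.

Let $\{S_t\}_{t\ge0}$ be a continuous semiflow in a nonempty open convex set $X\subset E$. A set $K$ is \emph{invariant} if $S_tK=K$ for all $t$, and $\Inv N$ is the largest invariant subset of $N$. We say $K$ \emph{attracts} $O$ if $\dist(S_tx,K)\to0$ uniformly for $x\in O$. An \emph{attractor} is a compact invariant set, possibly empty, that attracts a neighborhood of itself. Its \emph{basin} is the open set of points that it attracts. A \emph{sink} is a one-point attractor $p$, and its basin is $B(p)$.

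A \emph{Morse decomposition} of a compact invariant set is a family of disjoint compact invariant subsets $M_a$, indexed by a finite poset, such that each full orbit either lies in one $M_a$ or runs from some $M_a$ to some $M_b$ with $b<a$. We allow empty Morse sets. Every attractor-free set, that is, every compact internally chain transitive set, lies in a single $M_a$. The homotopy Conley index \cite{Co,Ry} is denoted by $h$.

The \emph{order complex} $|Q|$ of a finite poset $Q$ has the chains of $Q$ as its simplices. Intervals $[p,q]$, $(p,q)$, $(p,q]$ are always taken in the poset under discussion, never in $E$. We order the set $\II(Q)$ of nonempty closed intervals by inclusion. A \emph{down-set} contains, with each element, all smaller ones. Unreduced suspension is $\Sigma$, so that $\Sigma\emptyset$ consists of two points. Contractible spaces are nonempty.

Except where stated otherwise, we assume:

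\begin{hypothesis}\label{hyp}\leavevmode
\begin{description}
\item[(i)] The semiflow is \emph{strongly monotone}: $S_tx\ll S_ty$ when $x<y$ and $t>0$.
\item[(ii)] It is \emph{dissipative}: some compact invariant set $A\subset X$ attracts a neighborhood of each point of $X$.
\item[(iii)] The set $P$ of sinks is finite, and the union of their basins is dense in $X$.
\end{description}
\end{hypothesis}

No differentiability is assumed. For smooth systems, (iii) is a mild nondegeneracy condition. Under the standard smoothness, compactness and strong positivity assumptions, a dense set of trajectories converge to equilibria at which $DS_1$ has spectral radius at most $1$ (Pol\'a\v cik \cite{Po}, Smith \& Thieme \cite{ST}). If the value $1$ does not occur, these equilibria are sinks and form a compact discrete set, so (iii) holds.

Generic convergence says nothing about the boundaries of the basins, where the rest of the recurrence lies. Hirsch \cite{Hi} proved that an attractor-free set of a smooth system is either unordered or an ordered arc of equilibria. He also showed that an unordered one, unless it is an equilibrium attracting from above, borders the basin of an equilibrium above it, and dually. This places a given recurrent set between two equilibria. It leaves open which pairs of equilibria have recurrence between them, and what that recurrence can be.

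The classical answers concern two ordered sinks. If no other sink lies between them, an unstable equilibrium does; see Amann \cite{Am}, Hofer \cite{Ho}, Matano \cite{Ma}, and Dancer \& Hess \cite{DH}. Conversely, Smale's construction \cite{Sm76} puts arbitrarily complicated dynamics on the hypersurface separating two basins; see also Enciso \cite{En}. For many sinks, the closest work I know is that of Wysocki \cite{Wy}. He showed by Morse theory that in order preserving variational problems, local minima ordered in a special pattern force many further critical points. Here the pattern is arbitrary, no variational structure is assumed, and the restrictions we find are shown to be the only ones.

\paragraph{Spans and the index theorem.}
Lemma \ref{span} shows that for every $x\in X$ there is a greatest sink $x^-\le\omega(x)$ and a least sink $x^+\ge\omega(x)$. These are the two outcomes of a small ordered perturbation: if $e\gg0$, then $x\pm\epsilon e\in B(x^\pm)$ for all small $\epsilon>0$. We call
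\[\lambda(x)=[x^-,x^+]\in\II(P)\]
the \emph{span} of $x$. For $p\le q$ in $P$, put
\[A(p,q)=\Inv\{x\in A:p\le x\le q\},\qquad
M(p,q)=\{x\in A(p,q):\lambda(x)=[p,q]\}.\]
Then $M(p,p)=\{p\}$. For $p<q$, the set $M(p,q)$ is unordered and lies on the common boundary of $B(p)$ and $B(q)$. Given $J\subset\II(P)$, let $M(J)$ be the union of the sets $M(p,q)$ with $[p,q]\in J$ and the orbits in $A$ connecting them.

\begin{theorem}\label{index}\leavevmode
\begin{description}
\item[(a)] The sets $M(p,q)$ form a Morse decomposition of $A$, indexed by $\II(P)$.
\item[(b)] If $D'\subset D$ are down-sets of $\II(P)$, then
\[h\big(M(D\setminus D')\big)=|D|/|D'|.\]
The attractor--repeller sequence of down-sets $D''\subset D'\subset D$ is the homology sequence of the triple $(|D|,|D'|,|D''|)$.
\item[(c)] If $p<q$, then $h(M(p,q))=\Sigma^2|(p,q)|$.
\end{description}
\end{theorem}

When $(p,q)$ is empty the index is a circle, as for a saddle with one unstable direction. This is the classical case.

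Suspension loses information, but the complex $|(p,q)|$ itself can also be seen in the phase space. Let
\[H_p=\{x\in X:x^-=p<x^+\}\]
be the \emph{upper threshold} of the basin $B(p)$.

\begin{theorem}\label{thresh}
For every down-set $D$ of $\{r\in P:r>p\}$, the set
\[H_p(D)=\{x\in H_p:x^+\in D\}\]
is weakly homotopy equivalent to $|D|$. Consequently, if $p<q$ and $|(p,q)|$ is not contractible, then $M(p,q)\ne\emptyset$.
\end{theorem}

The last assertion applies even when $|(p,q)|$ is acyclic, in which case the Conley index is trivial.

In applications one often knows only some of the sinks, and (iii) may fail. The index theorem has a version for this situation.

\begin{theorem}\label{sub}
Assume only (i) and (ii). Let $P$ be any nonempty finite set of sinks that is a lattice in the order induced from $E$. Then $A$ has a Morse decomposition indexed by $\II(P)$ for which (b) and (c) of Theorem \ref{index} hold.
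\end{theorem}

\paragraph{Caps and the classification theorem.}
Let $\Delta$ be a finite complex, possibly empty. A \emph{cap} for $\Delta$ is a triple $(Y,v,f)$ in which
\begin{itemize}
\item $Y$ is a compact smooth manifold, which may be empty or have components of different dimensions;
\item $v$ is a Lipschitz vector field on $Y$, transverse to $\partial Y$;
\item $f$ is a continuous map into $\Delta$ from the part $Y^-$ of $\partial Y$ where $v$ points outward, and $\Delta\cup_fY$ is contractible.
\end{itemize}
A flow on a compact space \emph{caps} $\Delta$ if it is topologically conjugate to the flow of $v$ on $\Inv Y$ for some cap.

\begin{theorem}\label{class}
Let $P$ be a nonempty finite poset. For each $p<q$ in $P$ let $K_{pq}$ be a flow on a compact, possibly empty, space. The following are equivalent:
\begin{description}
\item[(a)] For some $n$ there is a locally Lipschitz vector field on $\R^n$, satisfying Hypothesis \ref{hyp} for the coordinatewise order, whose poset of sinks is $P$ and whose flow on $M(p,q)$ is conjugate to $K_{pq}$ for all $p<q$.
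\item[(b)] $P$ is a lattice, and $K_{pq}$ caps $|(p,q)|$ for all $p<q$.
\end{description}
When (b) holds, the field $F$ can be chosen so that the derivatives $\partial F_i/\partial x_j$, $i\ne j$, have a positive lower bound. If the fields on the caps are $C^r$, $1\le r\le\infty$, then $F$ can be chosen $C^r$, with hyperbolic sinks.
\end{theorem}

Thus the Morse sets can be prescribed independently of one another, each subject to one homotopy condition. If $P$ has two elements, the condition says that $K_{pq}$ is the attractor of an inward pointing field on a compact contractible manifold. This is essentially Smale's setting.

The empty flow caps every contractible complex, so the criterion in Theorem \ref{thresh} is exact. Moreover, every finite complex is homeomorphic to some $|(p,q)|$: take its poset of faces and adjoin a least and a greatest element. Hence the double suspension of every finite complex occurs in Theorem \ref{index}(c).

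\paragraph{The main theorem for maps.}
Let $S:X\to X$ be a continuous map satisfying Hypothesis \ref{hyp} in discrete time, with $P$ now the set of points of attracting periodic orbits. See \cite{PT,HP} for generic convergence to such orbits and for bounds on their periods. Choose $m$ so that $S^m$ fixes $P$ pointwise, and define spans and the sets $M(p,q)$ using $S^m$. For down-sets $D'\subset D$ we use the homology Conley index in its direct limit form,
\[CH_*(M(D\setminus D'))=\varinjlim\big(H_*(\lambda^{-1}D,\lambda^{-1}D'),\,S^m_*\big).\]

\begin{theorem}\label{maps}
The sets $M(p,q)$ form a Morse decomposition for $S^m$, and $SM(p,q)=M(Sp,Sq)$. There are isomorphisms
\[CH_*(M(D\setminus D'))\cong H_*(|D|,|D'|),\]
natural in $(D,D')$, under which $S$ acts through its permutation of $P$. In particular, $CH_k(M(p,q))\cong\widetilde H_{k-2}(|(p,q)|)$ for $p<q$.
\end{theorem}

\paragraph{Application to elliptic equations.}
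We record one consequence before turning to the proofs. Let $b_k(p,q)$ be the $k$th reduced Betti number of $|(p,q)|$ over some field, with $b_{-1}(p,q)=1$ when the interval is empty. Consider
\begin{equation}\label{ell}
-\Delta u=f(x,u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega$ is a smooth bounded domain, $f$ is smooth, and $uf(x,u)<0$ for large $|u|$.

\begin{corollary}\label{morse}
Suppose all solutions of \eqref{ell} are nondegenerate. Let $P$ be a set of stable solutions that is a lattice in the pointwise order. Then for each $k\ge1$, the number of solutions with Morse index $k$ is at least
\[\sum_{p<q}b_{k-2}(p,q).\]
\end{corollary}

\begin{proof}
The parabolic semiflow in $C(\overline\Omega)$ satisfies (i) and (ii), by the maximum principle and parabolic regularity. It has a strict Lyapunov function and finitely many equilibria. So each Morse set of Theorem \ref{sub} has a Morse decomposition into equilibria, and an equilibrium of Morse index $k$ has the Conley index of a $k$-sphere. Apply the Morse inequalities \cite{Ry} to each Morse set and add.
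\end{proof}

The same proof applies to every semiflow satisfying (i) and (ii) whose attractor has a Morse decomposition into hyperbolic equilibria. In that class the bounds are attained for many lattices (Remark \ref{sharp}). Here are some examples; see \cite{Bj} for the order complexes.
\begin{itemize}
\item Stable solutions ordered like the $2^k$ vertices of a cube force $3^k$ solutions in all (compare \cite{Wy}).
\item If $w$ incomparable stable solutions lie between two others, there are at least $4w+1$ solutions.
\item Stable solutions ordered like the partitions of a $k$-element set force $(k-1)!$ solutions of index $k-1$.
\item If $|(p,q)|$ is a projective plane, this interval contributes solutions of indices $3$ and $4$. Its Conley index has Euler characteristic zero, so degree theory does not detect them.
\end{itemize}

\section{Preliminaries}

\paragraph{Spans.}
Fix $e\gg0$. We use the standard fact that if $A$ attracts $O$, then $\omega(O)$ is a compact invariant subset of $A$ which attracts $O$.

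\begin{lemma}\label{span}
To each $x\in X$ there correspond sinks $x^-\le x^+$ with these properties:
\begin{description}
\item[(a)] $x\pm\epsilon e\in B(x^\pm)$ for all small $\epsilon>0$.
\item[(b)] If $x\le y$ then $x^\pm\le y^\pm$. If $x\ll y$ then $x^+\le y^-$.
\item[(c)] $x$ has a neighborhood $O$, attracted by $A$, such that $x^-\le\omega(O)\le x^+$ and $\lambda(y)\subset\lambda(x)$ for all $y\in O$.
\item[(d)] $\lambda(S_tx)=\lambda(x)$ for all $t\ge0$.
\item[(e)] $x^-$ is the greatest sink $\le\omega(x)$, and $x^+$ is the least sink $\ge\omega(x)$. In particular, $x\in B(p)$ if and only if $\lambda(x)=[p,p]$.
\end{description}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the union of the basins, and let $y^*$ be the limit of the trajectory of $y\in\mathcal B$. The map $y\mapsto y^*$ is monotone. If $y_1,y_2\gg x$, the open set $\{y\in X:x\ll y\ll y_1,y_2\}$ is nonempty, so it meets $\mathcal B$. Hence the finite set $\{y^*:y\in\mathcal B,\ y\gg x\}$ is nonempty and directed downward. Let $x^+$ be its least element, and define $x^-$ dually. Clearly $x^-\le x^+$.

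Choose $y_\pm\in B(x^\pm)$ with $y_-\ll x\ll y_+$. For small $\epsilon$ we have $x+\epsilon e\ll y_+$, and there is $y\in\mathcal B$ with $x\ll y\ll x+\epsilon e$. Minimality gives $y^*=x^+$, so $\omega(x+\epsilon e)=\{x^+\}$ by comparison. With its dual, this proves (a).

The first part of (b) follows from the definition. For the second, insert a point of $\mathcal B$ strongly between $x$ and $y$. For (c), take a neighborhood $O$ attracted by $A$ with $y_-\ll O\ll y_+$.

Since $S_ty_+\gg S_tx$, we have $(S_tx)^+\le x^+$. Conversely, if $z\in\mathcal B$ and $z\gg S_tx$, then $z\gg S_t(x+\epsilon e)$ for small $\epsilon$, so $z^*\ge x^+$ by (a). With its dual, this proves (d).

Finally, let $r\ge\omega(x)$ be a sink, and choose $\epsilon$ with $r+\epsilon e\in B(r)$. Then $S_tx\ll r+\epsilon e$ for large $t$, whence $x^+=(S_tx)^+\le r$. Together with (c) and duality, this gives (e).
\end{proof}

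By (b) and (d), $x<y$ implies $x^+\le y^-$. Therefore each $H_p$ is unordered, and so is its subset $M(p,q)$ for $q>p$.

\paragraph{Order complexes.}
The next lemma is a form of a theorem of McCord \cite{Mc}.

\begin{lemma}\label{compare}
Let $\lambda:Z\to Q$ map a space to a finite poset, and write $Z_D=\lambda^{-1}D$. Suppose that $Z_D$ is open for every down-set $D$, and weakly contractible whenever $D$ has a greatest element. Then there is a map $j:|Q|\to Z$ that restricts to a weak homotopy equivalence $|D|\to Z_D$ for every down-set $D$.
\end{lemma}

\begin{proof}
Construct $j$ skeleton by skeleton, sending each simplex with greatest vertex $a$ into the weakly contractible set $\{\lambda\le a\}$. Now use induction on the size of $D$, the empty case being trivial. If $D$ has a greatest element, both spaces are weakly contractible. Otherwise $D=D_1\cup D_2$ for two smaller down-sets. The claim holds for $D_1$, $D_2$ and $D_1\cap D_2$, and the gluing theorem for weak equivalences gives it for $D$.
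\end{proof}

\begin{lemma}[Walker \cite{Wa}]\label{walker}
Sending the vertex $[a,b]$ to the midpoint of $a$ and $b$ defines a homeomorphism $|\II(Q)|\to|Q|$, affine on each simplex.
\end{lemma}

For $p<q$, let $D_{pq}$ be the set of intervals contained in $[p,q]$, and let $D'_{pq}=D_{pq}\setminus\{[p,q]\}$. Then $|D_{pq}|$ is the cone on $|D'_{pq}|$. Since $D'_{pq}=\II([p,q))\cup\II((p,q])$, Lemma \ref{walker} gives
\begin{equation}\label{susp}
|D'_{pq}|\cong|[p,q)|\cup|(p,q]|=\Sigma|(p,q)|,\qquad
|D_{pq}|/|D'_{pq}|\cong\Sigma^2|(p,q)|.
\end{equation}

\paragraph{Attractors and indices.}
It is convenient to compute indices from basins.

\begin{lemma}\label{basins}
Let $A_0\subset A_1$ be attractors with basins $U_0\subset U_1$. Then $A_1\setminus U_0$ is an isolated invariant set, and its Conley index is the homotopy type of the mapping cone of the inclusion $U_0\to U_1$.
\end{lemma}

\begin{proof}
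On $U_i$ define
\[\phi_i(x)=\sup_{t\ge0}\dist(S_tx,A_i),\qquad
\ell_i(x)=\phi_i(x)+\int_0^\infty \exp(-t)\,\phi_i(S_tx)\,dt.\]
Attraction is locally uniform, so $\ell_i$ is continuous. It vanishes on $A_i$, dominates the distance to $A_i$, and decreases strictly along trajectories outside $A_i$.

Put $N_i=\{\ell_i\le\epsilon_i\}$, choosing first $\epsilon_1$ and then $\epsilon_0$ small. Then $N_0\subset N_1$, and $N_i$ is a closed, forward invariant neighborhood of $A_i$ attracted by $A_i$. Hence $N_1$ is admissible in the sense of \cite{Ry}, and $(N_1,N_0)$ is an index pair for $A_1\setminus U_0$ in the sense of \cite{FM}. The index is therefore $N_1/N_0$.

The time of first entry into $N_i$ is continuous on $U_i$, so the semiflow gives a strong deformation retraction of $U_i$ onto $N_i$. It also retracts the neighborhood $N_1\cap U_0$ onto $N_0$, so $N_0\subset N_1$ is a cofibration. The lemma follows.
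\end{proof}

The same construction for three nested attractors identifies the attractor--repeller sequence with the homology sequence of the triple of basins.

In Section \ref{suff} we also use the persistence of Morse decompositions \cite{Co}. Suppose a Lipschitz vector field points strictly into a box $N\subset\R^n$, and $\Inv N$ has a Morse decomposition with disjoint compact isolating neighborhoods $O_a$. For every Lipschitz field that is sufficiently close to it uniformly on $N$, the sets $\Inv O_a$ form a Morse decomposition of $\Inv N$ with the same order. These sets depend upper semicontinuously on the field.

\section{Proofs of Theorems \ref{index} and \ref{sub}}

For a down-set $D\subset\II(P)$ write $U_D=\lambda^{-1}D$, and abbreviate $U_{D_{pq}}$ to $U_{pq}$. Fix $\epsilon>0$ such that $p\pm\epsilon e\in B(p)$ for all $p\in P$. The proof rests on three properties:
\begin{description}
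\item[(U1)] Each $U_{pq}$ is open, and $\lambda$ is constant on trajectories.
\item[(U2)] $A(p,q)$ is a compact invariant subset of $U_{pq}$ that attracts a neighborhood of each point of $U_{pq}$.
\item[(U3)] $U_{pq}$ is weakly contractible.
\end{description}
The first two follow from Lemma \ref{span}(b)--(d). For the third, note that
\[C_{pq}=\{x\in X:p-\epsilon e\ll x\ll q+\epsilon e\}\]
is a convex neighborhood of $A(p,q)$ contained in $U_{pq}$. By (U2), the semiflow deforms every compact subset of $U_{pq}$ into $C_{pq}$, within $U_{pq}$. This proves (U3).

\paragraph{Proof of Theorem \ref{index}.}
By (U1) and (U2), the set $A_D=\bigcup_{[p,q]\in D}A(p,q)$ is an attractor with basin $U_D$. The sets $M(p,q)=A(p,q)\setminus U_{D'_{pq}}$ are compact, invariant and disjoint.

Let $\gamma$ be a full orbit in $A$, with span $[p,q]$. Its omega limit set lies in $A(p,q)$ and misses the open set $U_{D'_{pq}}$, so it lies in $M(p,q)$.

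Choose a point $z$ of the alpha limit set whose span $[p',q']$ is minimal. Some neighborhood of $z$ is attracted by $A(p',q')$, and $\gamma$ visits it at times tending to $-\infty$. Hence $\gamma$ and its alpha limit set lie in $A(p',q')\subset U_{p'q'}$. Thus $[p,q]\subset[p',q']$, and by minimality the alpha limit set lies in $M(p',q')$. If the two intervals coincide, then $\gamma\subset M(p,q)$. This proves (a), and it also shows that
\[M(D\setminus D')=A_D\setminus U_{D'}.\]

By (U1), (U3) and Lemma \ref{compare}, a single map $j$ gives weak equivalences $|D|\to U_D$ for all $D$. They are homotopy equivalences, because open subsets of a Banach space have the homotopy type of CW complexes. Now (b) follows from Lemma \ref{basins}, and (c) follows from \eqref{susp}. \qed

\paragraph{Proof of Theorem \ref{sub}.}
It is enough to define $\lambda$ and $A(p,q)$ so that (U1)--(U3) hold, since the preceding proof used nothing else.

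Let $Q$ be the set of pairs $(I,J)$ of subsets of $P$ with $I\le J$, ordered by reverse inclusion. Map $X$ to $Q$ by
\[I(x)=\{p\in P:p\le\omega(x)\},\qquad J(x)=\{q\in P:q\ge\omega(x)\}.\]
The set $V_{IJ}=\{x:I\le\omega(x)\le J\}$ consists of the points whose trajectories enter the open convex set
\[C_{IJ}=\{x\in X:I-\epsilon e\ll x\ll J+\epsilon e\}.\]
So $V_{IJ}$ is open. It contains the join $\bigvee I$, taken in $P$. The compact set $A_{IJ}=\Inv\{x\in A:I\le x\le J\}$ lies in $C_{IJ}$ and, by comparison, attracts a neighborhood of each point of $V_{IJ}$. As above, $V_{IJ}$ is weakly contractible. Thus Lemma \ref{compare} applies to the map $X\to Q$.

Define $\lambda(x)=[\bigvee I(x),\bigwedge J(x)]$, and consider the down-set
\[Q_{pq}=\{(I,J)\in Q:\textstyle p\le\bigvee I,\ \bigwedge J\le q\}.\]
Then $U_{pq}$ is the union of the $V_{IJ}$ over $Q_{pq}$. Taking $A(p,q)$ to be the corresponding union of the $A_{IJ}$ gives (U1) and (U2).

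By Lemma \ref{compare}, $U_{pq}$ is weakly equivalent to $|Q_{pq}|$. The monotone self-map $(I,J)\mapsto(I\cup\{p\},J\cup\{q\})$ of $Q_{pq}$ lies below both the identity and the constant map with value $(\{p\},\{q\})$. Comparable monotone maps are homotopic, so $|Q_{pq}|$ is contractible. This is (U3). \qed

\begin{remark}
Part (b) also yields connecting orbits, extending those of \cite{Ma,DH}:

\smallskip\noindent\emph{Let $r$ be a minimal element of $(p,q)$. If the inclusion $|(p,q)\setminus\{r\}|\subset|(p,q)|$ is not onto in reduced homology, then some orbit runs from $M(p,q)$ to $M(r,q)$.}

\smallskip\noindent To see this, put $D''=D'_{pq}\setminus\{[r,q]\}$. If there is no such orbit, the attractor--repeller sequence splits, and so $\widetilde H_*(|D''|)\to\widetilde H_*(|D'_{pq}|)$ is onto. But $|D''|$ is the union of the cones $|[p,q)|$ and $|(p,q]\setminus\{r\}|$. By Mayer--Vietoris, this map is the one in the statement, shifted by one degree. The criterion applies to every minimal $r$ when $|(p,q)|$ is a sphere.
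\end{remark}

\section{Proof of Theorem \ref{thresh}}

By Lemma \ref{span}(c), each $H_p(D)$ is open in $H_p$. In view of Lemma \ref{compare}, we must show that $H=H_p((p,q])$ is weakly contractible for every $q>p$.

We first project radially onto the threshold. Let
\[R=\{x\in X:x\gg p,\ p<x^+\le q\}.\]
For $x\in R$, the segment $x_s=p+s(x-p)$, $0\le s\le1$, is strongly increasing. It begins in $B(p)$ and ends outside $B(p)$. Let $\rho(x)=x_{s(x)}$ be its first point outside $B(p)$.

Put $z=\rho(x)$. For $s<s(x)$ the points $x_s$ lie in $B(p)$, so $p\in\lambda(z)$ by Lemma \ref{span}(c). Since $p\le z\le x$ and $z\notin B(p)$, it follows that $z\in H$. For $s>s(x)$ we have $(x_s)^-\ge z^+>p$. For fixed $s$, each of the conditions $x_s\in B(p)$ and $(x_s)^->p$ is open in $x$. Hence $s(x)$ is continuous, and so is $\rho:R\to H$.

If $x\in R\cap H$, then $x_s\in B(p)$ for all $s<1$ by Lemma \ref{span}(b), so $\rho(x)=x$. Also $q\in R$, so $H$ is nonempty.

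Let $C\subset H$ be compact. For $x\in C$, the invariant set $\omega(x)$ is $\ge p$ and does not contain the sink $p$. Strong monotonicity gives $\omega(x)\gg p$. So every trajectory from $C$ enters the open, forward invariant set $\{x\gg p\}$. Put $q'=q+\epsilon e\in B(q)$. Compactness and (U2) give a time $t$ with
\[p\ll S_tC\ll q'.\]
The semiflow deforms $C$ to $S_tC$ within $H$. For $x\in S_tC$, the segment from $x$ to $q'$ lies in $R$, because $y\mapsto y^+$ is monotone. Therefore
\[(x,s)\mapsto\rho\big((1-s)x+sq'\big)\]
contracts $S_tC$ to a point within $H$. This proves the first assertion.

If $M(p,q)$ is empty, then no point $x$ has span $[p,q]$, since $\omega(x)$ would lie in $M(p,q)$. In that case $H_p((p,q))=H$, so $|(p,q)|$ is contractible. \qed

\section{Proof of Theorem \ref{class}: necessity}

Assume (a). Given sinks $p,q$, let $x$ be their coordinatewise maximum. By Lemma \ref{span}(b), $x^-\ge p,q$, and $x^-\le r$ for every sink $r\ge p,q$. So $x^-$ is the join of $p$ and $q$ in $P$. Meets are obtained dually, and $P$ is a lattice.

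Fix $p<q$ and let $H=H_p((p,q])$. By Lemma \ref{span}, $H$ is the boundary of $B(p)$ relative to $U_{pq}$. Following a familiar argument (see Tak\'a\v c \cite{Ta}), we represent it as a Lipschitz graph.

Let $\pi$ be the orthogonal projection onto the hyperplane perpendicular to $\one=(1,\dots,1)$. Since $H$ is unordered, $\pi|H$ is injective and has a Lipschitz inverse. For $x\in H$, a short segment centered at $x$ in the direction $\one$ lies in $U_{pq}$, begins in $B(p)$, and ends in $B(x^+)$. All nearby parallel segments do the same, so they meet $H$. Therefore $V=\pi H$ is open in the hyperplane, and the vector field on $H$ projects to a locally Lipschitz field $v$ on $V$.

The field $v$ has an attractor $\pi(A(p,q)\cap H)$ with basin $V$. It also has an attractor $\pi(A_{D'_{pq}}\cap H)$ with basin $V'=\pi H_p((p,q))$. By Theorem \ref{thresh}, $V$ is contractible and $V'\simeq|(p,q)|$.

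Each of these attractors has a smooth proper Lyapunov function on its basin, with negative derivative off the attractor (Wilson \cite{Wi}). Sublevel sets give compact manifolds $N'\subset\Int N$, with $v$ pointing transversally into each, which are deformation retracts of $V'$ and $V$. Put $Y=N\setminus\Int N'$. Then $Y^-=\partial N'$ and $\Inv Y=\pi M(p,q)$. Let $f$ be the restriction to $\partial N'$ of a homotopy equivalence $N'\to|(p,q)|$. Then
\[|(p,q)|\cup_fY\simeq N'\cup Y=N\]
is contractible, so $(Y,v,f)$ is a cap. \qed

\section{Proof of Theorem \ref{class}: sufficiency}\label{suff}

We construct a strongly monotone field in which each $M(p,q)$ is a single point, and then replace that point by the prescribed flow.

\paragraph{Inserting a cap.}
The replacement depends on a lemma that does not involve order. The idea of cancelling handles inside an isolating block appears in Reineck \cite{Re}.

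\begin{lemma}\label{insert}
Let $G$ be a Lipschitz vector field on $\R^m$. Let $\ell$ be a function that is positively homogeneous of degree two, smooth off $0$, and satisfies $d\ell(G)<0$ off $0$. Suppose that on the unit sphere, $\{\ell\ge0\}$ is simply connected and $\{\ell\le0\}$ is homotopy equivalent to $\Delta$. Let $(Y,v,f)$ be a cap for $\Delta$, with $m\ge2\dim Y+6$ and $m\ge6$.

Then there is a Lipschitz field $\widetilde G$, equal to $G$ outside a compact set, whose bounded full orbits form a copy $K$ of $\Inv Y$. Near $K$, the field $\widetilde G$ is a lift of $v$ to a vector bundle over $Y$, linear and contracting in the fibers, and it is as smooth as $v$.
\end{lemma}

\begin{proof}
Where $\ell=0$ its radial derivative vanishes, so $0$ is a regular value of $\ell$ on the sphere. For small $\epsilon$, the set
\[N=\{y:|y|\le1,\ |\ell(y)|\le\epsilon\}\]
is therefore a manifold with corners. It is star-shaped, hence contractible. Its side $N\cap\{|y|=1\}$ is a product with coordinate $\ell$. Radial projection shows that its bottom $N^-=N\cap\{\ell=-\epsilon\}$ is homotopy equivalent to $\Delta$, and that its top $N^+=N\cap\{\ell=\epsilon\}$ is simply connected.

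Choose a thin collar $N^-\times[0,2a]$ with coordinate $t=\ell+\epsilon$. We may smooth $v$ near $\partial Y$ without changing $\Inv Y$. Then $v=-\partial_t$ on a collar $Y^-\times[0,2a]$ in $Y$.

Regard $f$ as a map into $\Int N^-$. It extends to a map $Y\to N$, because $N$ is contractible. General position now gives an embedding of $Y$ in $N$ such that $Y^-\to\Int N^-$ is homotopic to $f$, the set $Y$ meets the collar exactly in $Y^-\times[0,2a]$, and the rest of $Y$ lies in $\Int N$.

Let $T$ be a normal disc bundle of $Y$ with a metric connection, both chosen to be products in the collar. Define a field $w$ as $-\partial_t$ on the collar and as the horizontal lift of $v$ near $T$. Then subtract the radial field of the fibers, multiplied by a cutoff function. Choose this function to be $1$ on the part of $T$ outside $N^-\times[0,a)$, and $0$ near $N^-$ and outside a slightly larger tube.

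Let $N_1$ be $(N^-\times[0,a])\cup T$, with the corners of its upper boundary $W$ rounded. The field $w$ enters $N_1$ transversally along $W$, is tangent to the side, and exits through $N^-$. An orbit that stays in $N_1$ for all time must avoid the collar. It must also lie in the zero section, since fiber norms grow exponentially in backward time. Hence $\Inv N_1=\Inv Y$.

Next we show that the closure $N_2$ of $N\setminus N_1$ is a product. By the definition of a cap, $N_1\simeq\Delta\cup_fY$ is contractible. Thus
\[H_*(N_2,W)=H_*(N,N_1)=0.\]
Deleting $N^-\cup Y$ from $N_1$ and from $N$ leaves spaces that deform onto $W$ and $N_2$ respectively. Since $N^-$ lies in the boundary and $Y$ has codimension at least three, $W$ and $N_2$ are simply connected. So is $N^+$. Hence $N_2$ is a simply connected $h$-cobordism of dimension at least six, and it is a product along its side. By the relative $h$-cobordism theorem \cite{Sm62}, this product structure extends to $N_2\cong W\times[0,1]$.

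Using a partition of unity, extend $w$ over $N_2$ so that it is tangent to the side and strictly decreases the product coordinate. Then $\Inv N=\Inv Y$, and $d\ell(w)<0$ along $\partial N$. Extend $w$ slightly beyond $N$ and patch it to $G$, obtaining a field $\widetilde G$ with $d\ell(\widetilde G)<0$ outside $\Int N$.

No bounded half-orbit of $\widetilde G$ can remain outside $N$. An orbit leaves $N$ only at level $-\epsilon$ and enters only at level $\epsilon$, so it cannot leave and return. Therefore every bounded full orbit stays in $N$.
\end{proof}

\paragraph{A model field.}
Assume (b). If $P$ is a single point, take $F(x)=-x$. Otherwise fix caps for the flows $K_{pq}$, and take $n$ large compared with their dimensions and with the size of $P$. List the nonminimal elements of $P$ as $a_1,\dots,a_n$, with repetitions. Put $I_r=\{i:a_i\le r\}$, so that $I_p\subset I_q$ exactly when $p\le q$. Define $c:\R^n\to\R^n$ by
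\begin{equation}\label{closure}
c_i(x)=\max\Big\{\min_{j\in I}x_j:\ \bigvee_{j\in I}a_j\ge a_i\Big\}.
\end{equation}
Equivalently, $\{i:c_i(x)\ge s\}=I_r$, where $r=\bigvee\{a_j:x_j\ge s\}$. The map $c$ is Lipschitz and monotone, with $c(x)\ge x$ and $c\circ c=c$. Its fixed points are the vectors whose superlevel sets all have the form $I_r$.

Let $d(x)=c(x)-x$ and $\sigma(x)=\frac1n\sum x_i$. Let $g$ be the odd function with $g(s)=s$ on $[0,\frac12]$ and $g(s)=1-s$ for $s\ge\frac12$, applied to vectors coordinatewise. For small $\kappa\ge0$ put
\[F_\kappa(x)=g(x)+\kappa\sigma(x)\one+2d(x).\]
Its off-diagonal partial derivatives are at least $\kappa/n$ almost everywhere. A Lipschitz field with a positive lower bound of this kind is strongly monotone. Also $F_\kappa(\pm t\one)=\pm(1-t+\kappa t)\one$ for $t\ge2$. By comparison, the box $[-2,2]^n$ absorbs bounded sets. This remains true for the uniformly small cooperative perturbations made below.

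Along every solution,
\begin{equation}\label{defect}
\dot d=g(c(x))-g(x)-2d.
\end{equation}
To verify this, fix $t$, write $x=x(t)$, and let $\Gamma_\tau(s)=s+\tau(g(s)+\kappa\sigma(x))$. For small $\tau>0$,
\[x(t+\tau)=\Gamma_\tau(x+2\tau d)+O(\tau^2).\]
The function $\Gamma_\tau$ is increasing, so it commutes with $c$. Moreover $c(x+2\tau d)=c(x)$, because $x\le x+2\tau d\le c(x)$. Hence $c(x(t))$ has the continuous right derivative $g(c(x))+\kappa\sigma(x)\one$, which gives \eqref{defect}.

Since $g$ has Lipschitz constant $1$, equation \eqref{defect} implies $0\le d(t)\le \exp(-t)\,d(0)$. So $d=0$ on every bounded full orbit. When $\kappa=0$, each coordinate of such an orbit solves $\dot s=g(s)$. It is therefore constant at $-1$, $0$ or $1$, or else it runs from $0$ to $\pm1$.

The equilibria of $F_0$ are thus the points $z_{pq}$, $p\le q$, which take the values $1,0,-1$ on the three \emph{blocks}
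\[I_p,\qquad I_q\setminus I_p,\qquad\{1,\dots,n\}\setminus I_q.\]
They form a Morse decomposition indexed by $\II(P)$. Let $O_{pq}$ be the closed ball of radius $\frac14$ about $z_{pq}$ in the maximum norm.

\paragraph{The model near an equilibrium.}
On the open ball of radius $\frac12$ about $z_{pq}$, the values on different blocks stay separated. There \eqref{closure} reduces to a maximum of minima of coordinates in the block of $i$. Use these reduced formulas to define $c^0$ and $d^0=c^0-\mathrm{id}$ on all of $\R^n$. The map $d^0$ is positively homogeneous, and it is unchanged by adding to its argument a vector that is constant on each block.

Let $\Lambda$ be the diagonal matrix with entries $1$ on the middle block and $-1$ elsewhere, and put $Lx=\Lambda x+\kappa\sigma(x)\one$. For small $\kappa>0$, the field $F_\kappa$ has a zero $z=z^\kappa_{pq}$ near $z_{pq}$, whose values on the blocks are
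\[1+\kappa\sigma(z),\qquad-\kappa\sigma(z),\qquad-1+\kappa\sigma(z).\]
For $p<q$ we have $\sigma(z_{pp})<\sigma(z_{pq})<\sigma(z_{qq})$, so these formulas give
\begin{equation}\label{order}
z^\kappa_{pp}\ll z^\kappa_{pq}\ll z^\kappa_{qq}.
\end{equation}

With the origin moved to $z$, the field on the ball is $Lx+2d^0(x)$. By \eqref{defect} and homogeneity, every solution of this homogeneous field satisfies, with $d=d^0(x)$,
\begin{equation}\label{linear}
\dot x=Lx+2d,\qquad\dot d=(\Lambda-2)d.
\end{equation}
This is a hyperbolic linear system. Taking $\kappa=0$ shows that $O_{pq}$ isolates $z_{pq}$ for $F_0$. We fix $\kappa>0$ so small that the sets $\Inv O_{pq}$ form a Morse decomposition for $F_\kappa$ and for all fields uniformly close enough to it.

Now let $p<q$. The matrix $L$ is symmetric, with positive off-diagonal entries. Its principal eigenvalue $\mu$ is positive. Let $e\gg0$ be the principal eigenvector with $\sigma(e)=1$. By symmetry, $e$ is constant on each block. A count of dimensions shows that the unstable space of $L$ is spanned by $e$ and the space $\Pi^u$ of vectors supported in the middle block with sum zero.

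Write $x=y+se$ with $y\in\Pi=\ker\sigma$. The homogeneous field becomes
\begin{equation}\label{skew}
\dot y=G(y),\qquad\dot s=\mu s+k(y),
\end{equation}
where $G$ and $k$ are Lipschitz and positively homogeneous of degree one. The map $\xi(y)=(y\bmod e,\ d^0(y))$ carries solutions of $G$ to solutions of the hyperbolic linear system obtained from \eqref{linear} by factoring out $e$. The norms $|\xi(y)|$ and $|y|$ are comparable.

\begin{lemma}
The field $G$ on $\Pi$ satisfies the hypotheses of Lemma \ref{insert} with $\Delta=|(p,q)|$.
\end{lemma}

\begin{proof}
Compose $\xi$ with a strict quadratic Lyapunov form for the linear system. This gives a locally Lipschitz function $\ell_0$, homogeneous of degree two, whose derivative along $G$ is at most $-\alpha|y|^2$ for some $\alpha>0$. Let $\ell(y)$ be the average of $\ell_0(Ty)$ against a smooth probability density on $GL(\Pi)$ supported near the identity. Then $\ell$ is homogeneous and smooth off $0$. Since
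\[|TG(y)-G(Ty)|\le C\|T-\mathrm{id}\|\,|y|,\]
we have $d\ell(G)\le-\frac\alpha2|y|^2$ when the support is small.

By \eqref{linear}, the unstable set of $0$ for $G$ is $W^u=\{y\in\Pi^u:d^0(y)=0\}$. The condition $d^0(y)=0$ says that every superlevel set of $y$ within the middle block has the form $I_r\setminus I_p$ with $p\le r\le q$. Let $u_r\in\Pi^u$ be the indicator of $I_r\setminus I_p$, minus its mean on that block. Then each nonzero vector of $W^u$ is, in a unique way, a positive combination of the $u_r$ over a chain in $(p,q)$. Hence $W^u$ meets the unit sphere $Z$ of $\Pi$ in a spherical polyhedron $\Delta\cong|(p,q)|$.

By homogeneity, $G$ induces a flow on $Z$. This flow crosses $\{\ell=0\}$ transversally into $Z^-=Z\cap\{\ell\le0\}$. If $\ell\le0$ along a backward orbit of $G$, then $\int_{-\infty}^0|y|^2dt<\infty$, so the orbit lies in $W^u$. Conversely, $\ell<0$ on $W^u\setminus\{0\}$. Thus $\Delta$ is the intersection of the forward images of $Z^-$.

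The flow therefore deforms $Z^-$ into a regular neighborhood of $\Delta$, while preserving $\Delta$. So $Z^-\simeq\Delta$. The backward flow deforms $Z\setminus\Delta$ onto $Z\cap\{\ell\ge0\}$. This set is simply connected, because $\Delta$ has codimension at least three when $n$ is large.
\end{proof}

\paragraph{Monotone surgery.}
Let $\widetilde G$ and $K$ be given by Lemma \ref{insert}. Choose a smooth, compactly supported function $\zeta$ on $\Pi$ that equals $1$ near $K$, and put
\[b(y)=\widetilde G(y)-G(y)-\zeta(y)k(y)e.\]
This is a compactly supported Lipschitz map. We add a small copy of it to the field. As in Smale's construction, we protect monotonicity by a strong expansion in the direction $e$.

Choose smooth functions as follows:
\begin{itemize}
\item $\chi\ge0$ equals $1$ on $O_{pq}$ and is supported in the open ball of radius $\frac12$ about $z_{pq}$;
\item $\theta:\R\to\R$ is odd, bounded and nondecreasing, with $\theta(t)=t$ for $|t|\le2$;
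\item $\beta:\R\to[0,1]$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.
\end{itemize}
For each $p<q$, add to $F_\kappa$ the term
\begin{equation}\label{surgery}
\eta\,\chi\,\theta(s/\delta)\,e+\delta\,\beta(s/\delta)\,b(y/\delta).
\end{equation}
Here $\eta>0$ is small compared with $\kappa$, and then $\delta>0$ is small compared with $\eta$. The terms for different pairs have disjoint supports. Call the resulting field $\widetilde F$. It is uniformly close to $F_\kappa$. Below, $C$ denotes constants independent of $\eta$ and $\delta$.

The first summand of \eqref{surgery} contributes at least
\[-C\eta+\frac{\eta\,\chi\,\theta'(s/\delta)\,e_i}{n\delta}\]
to $\partial\widetilde F_i/\partial x_j$. The second summand has Lipschitz constant at most $C$, and $\chi=\theta'=1$ on its support. So for small $\eta$ and $\delta$, all off-diagonal derivatives of $\widetilde F$ are at least $\kappa/2n$ almost everywhere.

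Consider a full orbit of $\widetilde F$ in $O_{pq}$. Outside a ball of radius $C\delta$, its component $y$ solves $\dot y=G(y)$. A bounded solution of a hyperbolic linear system on an interval is bounded by a constant times its largest norm at the finite endpoints, and it vanishes if the interval is $\R$. Applying this to $\xi(y)$ on each excursion from the ball gives $|y|\le C\delta$ at all times, with a larger $C$.

If $|s|\ge\delta$, then \eqref{skew} and \eqref{surgery} give
\[\frac{d}{dt}|s|\ge\eta-C\delta\ge\frac\eta2,\]
and the orbit leaves $O_{pq}$. Hence $|s|<\delta$ always. It follows that $\dot y=\delta\widetilde G(y/\delta)$, and so $y\in\delta K$. Near $\delta K\times\{0\}$ the equations are
\begin{equation}\label{normal}
\dot y=\delta\widetilde G(y/\delta),\qquad\dot s=(\mu+\eta/\delta)s.
\end{equation}
Thus $\Inv O_{pq}=\delta K\times\{0\}$, and the flow on this set is conjugate to $K_{pq}$.

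\paragraph{Smoothing and identification of the Morse sets.}
Let $\widehat F$ be a mollification of $\widetilde F$. Let $\psi$ be a cutoff function that equals $1$ near the sets $\Inv O_{pq}$, $p<q$, and is supported where $\widetilde F$ is as smooth as the caps. Put
\[F=\psi\widetilde F+(1-\psi)\widehat F.\]
This field has the required smoothness. For a fine enough mollification, its off-diagonal derivatives are at least $\kappa/3n$. The sets $M_{pq}=\Inv O_{pq}$ for $F$ form a Morse decomposition of its global attractor. For $p<q$, upper semicontinuity places them where $\psi=1$, so they are unchanged.

On $O_{pp}$ we have $DF\,\one=-(1-\kappa)\one$, since this identity survives mollification. Together with cooperativity, it shows that the flow there contracts the maximum norm exponentially. A small ball about $z^\kappa_{pp}$ is still forward invariant. So $M_{pp}$ is a single hyperbolic sink $\hat p$, close to $z^\kappa_{pp}$.

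By \eqref{normal}, a trajectory tending to $M_{pq}$ with $p<q$ eventually lies in the hyperplane $s=0$. The time-$t$ maps are open embeddings, so the initial points of such trajectories form a meager set. Therefore the basins of the sinks $\hat p$ have dense union, and there are no other sinks. Hypothesis \ref{hyp} holds.

If $\delta$ and the mollification scale are small, \eqref{order} gives $\hat p\ll M_{pq}\ll\hat q$ and $\hat p\ll\hat q$ for $p<q$. Inspection of coordinates shows that $\hat r$ can lie below a point of $O_{pq}$ only if $r\le p$, and above one only if $r\ge q$. Hence $p\mapsto\hat p$ is an order isomorphism, and $M_{pq}\subset M(\hat p,\hat q)$ by Lemma \ref{span}(e). Each full orbit in $M(\hat p,\hat q)$ then has both limit sets in $M_{pq}$, so it lies in $M_{pq}$. Thus $M(\hat p,\hat q)=M_{pq}$, and the theorem is proved. \qed

\begin{remark}\label{sharp}
The construction shows that the bounds of Corollary \ref{morse} cannot be improved for cooperative systems:

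\smallskip\noindent\emph{Suppose every open interval of the finite lattice $P$ is empty, contractible, or homotopy equivalent to a wedge of spheres. Then there is a smooth, dissipative, strongly monotone vector field with poset of sinks $P$, whose chain recurrent set consists of finitely many hyperbolic equilibria. For each $k\ge1$, exactly $\sum_{p<q}b_{k-2}(p,q)$ of them have unstable dimension $k$.}

\smallskip\noindent To see this, cap each $j$-sphere by a $(j+1)$-disc carrying the outward radial field. Cap an empty interval by a point, and a contractible one by the empty manifold. Equation \eqref{normal} adds one unstable direction. The hypothesis holds for all shellable lattices, including distributive lattices, geometric lattices, and face lattices of polytopes \cite{Bj}.

The dimension $n$ used above is large. I do not know the least dimension in which given data can be realized.
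\end{remark}

\section{Proof of the theorem on maps}

The proofs of Lemma \ref{span}, of (U1) and (U2), and of Theorem \ref{index}(a) apply without change to the iterates of $S^m$. The restriction $S|P$ is an order automorphism, with inverse $S^{m-1}|P$. The argument for Lemma \ref{span}(d) gives $(Sx)^\pm=S(x^\pm)$. Hence $SM(p,q)\subset M(Sp,Sq)$, and equality follows from invariance under $S^m$.

Let $j:|\II(P)|\to X$ be affine on simplices, sending the vertex $[p,q]$ to $(p+q)/2$. A simplex with greatest vertex $[p,q]$ is mapped into $\{x\in X:p\le x\le q\}$. Thus $j(|D|)\subset U_D$ for every down-set $D$. Both $S\circ j$ and $j\circ S$ map this simplex into the convex set $C_{Sp,Sq}$. So the linear homotopy between them sends $|D|$ into $U_{SD}$ for every $D$.

It follows that $j$ induces homomorphisms
\[H_*(|D|)\longrightarrow\varinjlim\big(H_*(U_D),S^m_*\big),\]
compatible with inclusions and with $S$. By (U2), every compact subset of $U_{pq}$ is carried into the convex set $C_{pq}$ by a power of $S^m$. Hence for $D=D_{pq}$ the direct limit is the homology of a point, and the homomorphism is an isomorphism.

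Direct limits preserve exact sequences. The induction of Lemma \ref{compare}, using Mayer--Vietoris sequences and the five lemma, therefore gives an isomorphism for every $D$. The exact sequences of pairs then give one for every $(D,D')$. The last assertion of Theorem \ref{maps} follows from \eqref{susp}. \qed

\end{document}
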